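\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wwp}{\widehat{\wp}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\allowdisplaybreaks

\begin{document}

\title{The Lie Group Structure\\ of Hyperelliptic $\wp$ Functions of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every genus $g\ge2$, we determine all linear transformations under which the fourth order differential equations of hyperelliptic $\wp$ functions are covariant. They act on the equations as GL($g+3,\R$)/$\Z_2$. A quadratic invariant reduces this group to SO($g/2+2,g/2+1$) for even $g$, and to a group with identity component Sp($g+3,\R$)/$\Z_2$ for odd $g$. In genus three, this gives the Sp(6,$\R$) structure inside SO(9,6) which Hayashi, Shigemoto and Tsukioka expected. For $g\ge4$, no Sp($2g,\R$) structure exists. We also find all solutions of the equations: besides those given by the $\sigma$ function, there are only quadratic polynomials, which are counted by a Catalan number. Finally, we determine all contact transformations which preserve the solutions.
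\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Exactly solvable non-linear differential equations often carry more symmetry than their form suggests. The equations of hyperelliptic $\wp$ functions are a good place to study this, since they contain the KdV equation and are explicitly known in every genus.

These equations go back to Baker~\cite{Baker1,Baker2,Baker3}, who collected all the fourth order equations in one generating formula~\cite{Baker2}. Modern accounts are given in~\cite{BEL,Matsutani,Shigemoto,AB}, and the appearance of Pfaffians in Baker's work is noted in~\cite{Matsutani}. A M\"obius transformation of the curve acts on the equations. This SL(2) covariance was developed by Athorne, Eilbeck and Enolskii~\cite{AEE} in genus two, and by Athorne~\cite{Athorne} up to genus three, with a covariant polar form for any genus.

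Hayashi, Shigemoto and Tsukioka~\cite{HST} call this action the generalized dual transformation (GDT). They found that it preserves a quadratic form of signature $(3,2)$ on the five equations of genus two, and one of signature $(9,6)$ on the fifteen equations of genus three. They concluded that the Lie group structure is SO(3,2) in genus two, and SO(9,6) or a subgroup in genus three. They expected this subgroup to be Sp(6,$\R$), and suggested that a Lie group structure exists in every genus. Their argument places the three-dimensional GDT group inside an orthogonal group, and leaves open which other elements of that group act on the equations.

In this paper we answer these questions for all $g\ge2$. The key is to read Baker's formula as an identity between a four-vector and the square of a bivector in $g+3$ dimensions. In section 2, we set up this form of the equations from known results. In section 3, we show that the full covariance group acts as GL($g+3,\R$)/$\Z_2$. As an application, for $g\ge3$ the values of the four-index $\wp$ functions at one generic point determine the curve. In section 4, we impose a quadratic invariant and obtain the series SO(3,2), Sp(6,$\R$), SO(4,3), Sp(8,$\R$), \dots\ for $g=2,3,4,5,\dots$. In section 5, we integrate the equations completely. In section 6, we use this to find all contact transformations between solutions. The last section contains a summary and discussions.

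%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Pfaffian form of the differential equations of genus $g$ hyperelliptic $\wp$ functions}

Let $g\ge2$. We write the curve and the Jacobi inversion problem as
\begin{equation}
y^2=f(x)=\sum_{n=0}^{2g+2}\lambda_nx^n=\sum_{n=0}^{2g+2}\binom{2g+2}{n}a_nx^n,\qquad
\dd u_i=\sum_{r=1}^g\frac{x_r^{i-1}\dd x_r}{y_r}.
\label{2e1}
\end{equation}
Whenever we speak of functions of $u$, we assume that $f$ has no multiple root as a binary form of degree $2g+2$. We denote the Jacobian by $J$ and the theta divisor by $\Theta$.

Let $\U_m$ be the space of polynomials of degree at most $m$. We identify $\Lambda^k\U_m$ with the alternating polynomials of degree at most $m$ in each of $k$ variables, by
$(p_1\wedge\cdots\wedge p_k)(x_1,\dots,x_k)=\det(p_i(x_j))$.

We use the covariant polar form~\cite{Athorne} and its bidifferential,
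\begin{equation}
\wF(x,z)=\sum_{i,j=0}^{g+1}\binom{g+1}{i}\binom{g+1}{j}a_{i+j}x^iz^j,\qquad
B=\frac{\wF(x,z)+yw}{2(x-z)^2}\,\frac{\dd x\,\dd z}{yw},
\label{2e2}
\end{equation}
where $w^2=f(z)$. Let $\sigma(u)$ be Klein's sigma function attached to $B$~\cite{Baker1,BEL}. It is an even or odd theta function multiplied by the exponential of a quadratic form. Up to a translation of $u$ and the exponential of an affine function, it depends only on the curve and on $B$. We put
\[
\varphi=-\log\sigma,\qquad \wwp_{i_1\cdots i_k}=\partial_{i_1}\cdots\partial_{i_k}\varphi,\qquad
D(x)=\sum_{i=1}^g x^{i-1}\partial_i,
\]
and $\wwp(x_1,\dots,x_k)=D(x_1)\cdots D(x_k)\varphi$.

The classical functions $\wp_{ij}$ are obtained by using $F/2$ in place of $\wF$, where $F=\sum_i x^iz^i\{2\lambda_{2i}+\lambda_{2i+1}(x+z)\}$. Hence $\wwp(x,z)-\wp(x,z)=(\wF-F/2)/\{2(x-z)^2\}$. Expanding in powers of $z/x$, we obtain $\wp_{ij}=\wwp_{ij}-k_{ij}a_{i+j}$ with
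\[
k_{ij}=\frac12\sum_{s=0}^{j-1}(j-s)\binom{g+1}{s}\binom{g+1}{i+j-s}\qquad(i\ge j).
\]
For $g=2,3$, these are the constant shifts of~\cite{HST}.

Next, with $\Delta=\prod_{1\le i<j\le4}(x_j-x_i)$, we define
\begin{align}
H(x,z)&=\wF(x,z)-2(x-z)^2\wwp(x,z),
\label{2e3}\\
\Omega(x,z)&=(z-x)H(x,z)\in\Lambda^2\U_{g+2},
\label{2e4}\\
\Pi(x_1,\dots,x_4)&=\Delta\,\wwp(x_1,\dots,x_4)\in\Lambda^4\U_{g+2}.
\label{2e5}
\end{align}
The coefficient matrix of $H$ is the matrix $h$ of~\cite{Athorne}, and $2H=F-4(x-z)^2\wp(x,z)$. Baker's formula~\cite{Baker2} (see also~\cite{Matsutani,Shigemoto}) states that
\[
2\Pi+\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}+\Omega_{14}\Omega_{23}=0,
\qquad \Omega_{ij}=\Omega(x_i,x_j).
\]
The last three terms form a Pfaffian, which equals $\frac12\Omega\wedge\Omega$. Thus the differential equations are
\begin{equation}
T:=\Pi+\frac14\,\Omega\wedge\Omega=0 .
\label{2e6}
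\end{equation}
The coefficients of $T/\Delta$ give one equation for each $\wwp_{ijk\ell}$, and for $g=2,3$ they form the vector ${\bf T}$ of~\cite{HST}. For example, the constant term for $g=3$ is
\begin{align*}
\wwp_{1111}+\frac12\big\{&a_0(20a_4+6\wwp_{22}-8\wwp_{31})-4a_1(20a_3+4\wwp_{21})\\
&+(6a_2-2\wwp_{11})(10a_2+6\wwp_{11})\big\},
\end{align*}
which is Eq.(B.15) of~\cite{HST}.

We also need three classical facts~\cite{Baker1,BEL,Mumford}. Here we assume $a_{2g+2}=0$ and take infinity as the base point.
\begin{itemize}
\item[i)] We have $H(x_r,x_s)=y_ry_s$, and the coefficient of $z^{g+1}$ in $H(x,z)$ is $\frac12\lambda_{2g+1}\prod_r(x-x_r)$. These are the fundamental relation and the solution of the inversion problem.
\item[ii)] $J\setminus\Theta$ is isomorphic to the variety of polynomial triples $(U,V,W)$ such that $f=V^2+UW$, $U$ is monic of degree $g$, and $\deg V<g$. Here $U=\prod_r(x-x_r)$ and $V(x_r)=y_r$.
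\item[iii)] The functions $\wwp_{ij}$ and $\wwp_{ijk}$ generate the function field of $J$.
\end{itemize}
From i) and ii), we obtain the known expression
\begin{equation}
H(x,z)=V(x)V(z)+\frac12\{U(x)W(z)+W(x)U(z)\}.
\label{2e7}
\end{equation}
Indeed, the difference of the two sides is symmetric and vanishes at $x=z$, so that it is $(x-z)^2R(x,z)$ with $R$ symmetric. By i), $R$ has degree at most $g-2$ in $z$. For distinct $x_r$, we have $R(x_r,x_s)=0$ for all $r\ne s$, and hence $R=0$. The remaining points follow by continuity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The GL($g+3,\R$) Lie group structure of genus $g$ hyperelliptic $\wp$ functions}

We regard $\xi=(a_n,\wwp_{ij})$ and ${\bf P}=(\wwp_{ijk\ell})$ as independent real variables. Following the covariance ${\bf P}'=M{\bf P}$, ${\bf T}'=M{\bf T}$ of~\cite{HST}, we call a pair $(L,M)$ of invertible real linear maps a \emph{covariance} if
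\begin{equation}
{\bf T}(L\xi,M{\bf P})=M\,{\bf T}(\xi,{\bf P})
\label{3e1}
\end{equation}
holds identically. We put $E=\U_{g+2}$ and $N=\dim E=g+3\ge5$.

Every alternating polynomial is uniquely the product of the Vandermonde determinant and a symmetric polynomial. Hence ${\bf P}\mapsto\Pi$ is a linear isomorphism onto $\Lambda^4E$, and $\Omega\in\Lambda^2E$ corresponds to an arbitrary symmetric $H$ of degree at most $g+1$ in each variable. From $H$ we recover $f(x)=H(x,x)$, and then $\wwp(x,z)=(\wF-H)/\{2(x-z)^2\}$. Thus $\xi\mapsto\Omega$ is a linear isomorphism onto $\Lambda^2E$. In these coordinates, Eq.(\ref{3e1}) becomes
\begin{equation}
(L\Omega)\wedge(L\Omega)=M(\Omega\wedge\Omega).
\label{3e2}
\end{equation}
Therefore every $A\in{\rm GL}(E)$ gives covariances
\begin{equation}
L=\pm\Lambda^2A,\qquad M=\Lambda^4A .
\label{3e3}
\end{equation}

We show that there are no others, by Chow's argument for Grassmannians~\cite{Chow}. By Eq.(\ref{3e2}), $L$ permutes the cone $\Omega\wedge\Omega=0$ of decomposable bivectors. The maximal linear subspaces of this cone are the spaces $p\wedge E$, of dimension $N-1\ge4$, and the exterior squares of three-dimensional subspaces of $E$, of dimension $3$. Hence $L$ permutes the spaces $p\wedge E$, and induces a bijection of the projective space $\mathbb{P}(E)$. Three distinct points are collinear exactly when their three spaces share a non-zero element. By the fundamental theorem of projective geometry, the bijection comes from some $A\in{\rm GL}(E)$.

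Then $(\Lambda^2A)^{-1}L$ preserves each line $(p\wedge E)\cap(q\wedge E)=\R\,p\wedge q$. It is therefore a scalar on each $p\wedge E$, and these scalars agree since the spaces meet pairwise. Rescaling $A$, we obtain $L=\pm\Lambda^2A$. The squares $\Omega\wedge\Omega$ span $\Lambda^4E$, so that $M=\Lambda^4A$. Finally, if $\Lambda^4A=1$, then $A$ preserves every four-dimensional subspace. Since $N\ge5$, it preserves every line, and $A=\pm1$. We have proved the following.

\begin{theorem}\label{th1}
For $g\ge2$, the covariances of the differential equations are exactly those of Eq.(\ref{3e3}). The matrices $M$ form the group ${\rm GL}(g+3,\R)/\Z_2$.
\end{theorem}

We now locate the GDT
\begin{equation}
x=\frac{dx'+c}{bx'+a},\qquad y=\frac{y'}{(bx'+a)^{g+1}},\qquad ad-bc=1,
\label{3e4}
\end{equation}
in this group. It acts irreducibly on $\U_m$ by $(\rho_mp)(x')=(bx'+a)^mp(x)$, and the new curve has $f'=\rho_{2g+2}f$. Since $\wF$ is a polarization of $f$, it transforms by $\rho_{g+1}$ in each variable. Hence $B$ is invariant, and so is $\sigma$. From Eq.(\ref{2e1}), $D'(x')=(bx'+a)^{g-1}D(x)$, and we also have $x'-z'=(x-z)(bx'+a)(bz'+a)$. It follows that $\Omega$ and $\Pi$ transform by $\rho_{g+2}$ in each variable. Thus the GDT is the case $A=\rho_{g+2}$ of Eq.(\ref{3e3}), with the upper sign. The scaling $y'=\kappa y$ is the case $A=\kappa$. A complex GDT always allows us to take $a_{2g+2}=0$.

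\subsection{Recovering the curve from the four-index $\wp$ functions}

The rank of $\Omega$ is invariant under all covariances. We show that for $g\ge3$ it is six at a generic point of $J$. We take $a_{2g+2}=0$, with distinct $x_r$ and $y_r\ne0$. By Eq.(\ref{2e7}), $H=\sum_{k=1}^3q_k(x)q_k(z)$, where the $q_k$ span the same space as $U,V,W$. Then $\Omega=\sum_kq_k\wedge xq_k$ has rank six, unless
\[
\alpha U+\beta V+\gamma W=0
\]
for some $\alpha,\beta,\gamma\in\U_1$, not all zero.

Suppose that such a relation holds. Comparing degrees, $\gamma$ is a constant. It is not zero, because $U$ and $V$ are coprime, so we take $\gamma=1$. With $G=V-\beta U/2$, we obtain $G^2-f=(\alpha+\beta^2/4)U^2$. The function $y-G$ vanishes at $(x_r,y_r)$ while $y+G$ does not, so that $y-G$ vanishes there at least twice. Its only pole is at infinity, of order at most $2g+2$. Hence $-2u$ is the Abel image of an effective divisor of degree two. For $g\ge3$, this fails at a generic point.

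If a bivector $\Omega$ has rank at least six, then $\Omega$ and $\Omega\wedge\Omega$ have the same support, that is, the same smallest subspace of $E$ in whose exterior algebra they lie. If its rank is smaller, the support of $\Omega\wedge\Omega$ has dimension at most four. On a six-dimensional support, the coefficients of $\frac12\Omega\wedge\Omega$ are, up to fixed signs, the entries of ${\rm Pf}(\Omega)\,\Omega^{-1}$. They determine $\Omega$ up to a factor, and hence up to sign. Thus Eq.(\ref{2e6}) can be solved for $\Omega$.

\begin{theorem}\label{th2}
For $g\ge3$ and generic $u\in J$, the numbers $\wwp_{ijk\ell}(u)$ determine all the $a_n$ and $\wwp_{ij}(u)$, up to one common sign.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sp($g+3,\R$) and SO($g/2+2,g/2+1$) Lie group structures}

Up to a factor, $E$ has a unique GDT invariant bilinear form,
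\begin{equation}
\langle x^i,x^j\rangle=(-1)^i\binom{g+2}{i}^{-1}\delta_{i+j,\,g+2}.
\label{4e1}
\end{equation}
For odd $g$, it is symplectic. For even $g$, it is symmetric, of signature $(g/2+2,g/2+1)$ up to sign. In both cases,
\begin{equation}
I(p_1\wedge\cdots\wedge p_4,\ q_1\wedge\cdots\wedge q_4)=\det\langle p_i,q_j\rangle
\label{4e2}
\end{equation}
is symmetric and non-degenerate. It defines a quadratic invariant $I$ of ${\bf P}$, or of ${\bf T}$.

For a four-element set $S\subset\{0,\dots,g+2\}$, let $e_S$ be the wedge product of the $x^i$, $i\in S$, in increasing order. Put $S^*=\{g+2-i:i\in S\}$. Then $e_S$ pairs only with $e_{S^*}$, and
\begin{equation}
I(e_S,e_{S^*})=\prod_{i\in S}(-1)^i\binom{g+2}{i}^{-1}.
\label{4e3}
\end{equation}
Each pair $S\ne S^*$ contributes one positive and one negative square. There are $\binom{\lfloor N/2\rfloor}{2}$ sets with $S=S^*$. Their elements add up to $2(g+2)$, so each of them contributes a positive square. Hence the signature of $I$ is $(n_+,n_-)$ with
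\begin{equation}
n_\pm=\frac12\left\{\binom{g+3}{4}\pm\binom{\lfloor(g+3)/2\rfloor}{2}\right\}.
\label{4e4}
\end{equation}

Let $A^\dagger$ be the adjoint of $A$ for Eq.(\ref{4e1}). The matrix $M=\Lambda^4A$ preserves $I$ exactly when $\Lambda^4(A^\dagger A)=1$, that is, when $A^\dagger A=\pm1$. For even $g$, the signature excludes the minus sign, and the orthogonal group modulo $\pm1$ is the special orthogonal group because $N$ is odd. For odd $g$, the plus sign gives the symplectic group, and the minus sign gives a second component.

For $g\ge4$, we have $2g>g+3$. Since a non-trivial representation of $\mathfrak{sp}(2g,\R)$ has dimension at least $2g$, every homomorphism $\mathfrak{sp}(2g,\R)\to\mathfrak{gl}(g+3,\R)$ is then zero. We conclude as follows.

\begin{theorem}\label{th3}
For $g\ge2$, the quadratic invariant $I$ has the signature of Eq.(\ref{4e4}). The covariance matrices $M$ which preserve $I$ form the group ${\rm SO}(g/2+2,g/2+1)$ for even $g$, and a group with identity component ${\rm Sp}(g+3,\R)/\Z_2$ for odd $g$. This group contains the GDT. For $g\ge4$, the group ${\rm Sp}(2g,\R)$ has no non-trivial continuous action by covariances.
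\end{theorem}

The first cases are as follows.
\begin{center}
\begin{tabular}{c|cccc}
genus & 2 & 3 & 4 & 5\\ \hline
signature of $I$ & $(3,2)$ & $(9,6)$ & $(19,16)$ & $(38,32)$\\
group & SO(3,2) & Sp(6,$\R$)/$\Z_2$ & SO(4,3) & Sp(8,$\R$)/$\Z_2$
\end{tabular}
\end{center}
In genus two, Eq.(\ref{4e3}) gives $48I=\wwp_{2222}\wwp_{1111}-4\wwp_{2221}\wwp_{2111}+3\wwp_{2211}^2$, which is the invariant of~\cite{HST}. Thus every element of their SO(3,2) is a covariance of the equations.

\subsection{The Lie algebraic approach to the intermediate groups and the genus three case}

Let $\mathfrak h\subset\mathfrak{sl}(E)$ be a subalgebra which contains the $\mathfrak{sl}(2)$ of the GDT. Its complexification is irreducible and traceless, hence semisimple, and it contains a nilpotent matrix with a single Jordan block. By a classification which goes back to Dynkin (see~\cite[Theorem 11.6]{Katz}), such an algebra is $\mathfrak{sl}(2)$, $\mathfrak{sl}(N)$, $\mathfrak{sp}(N)$ with $N$ even, $\mathfrak{so}(N)$ with $N$ odd, or $G_2$ with $N=7$. In the symplectic and orthogonal cases, the form must be Eq.(\ref{4e1}). Hence for $g\ne4$, the identity component of the group in Theorem~\ref{th3} is the only connected group strictly between the GDT and the image of SL($g+3,\R$). In genus three, this singles out Sp(6,$\R$) without any choice of a quadratic form.

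In genus three, however, the quadratic invariant is not unique. Under the GDT, the fifteen equations split into irreducible blocks of dimensions $9$, $5$ and $1$, and an invariant form can be rescaled on each block. Let $I_0$ be the form in Eq.(4.39) of~\cite{HST}. We show in Appendix A that
\begin{equation}
500\,I=I_0,\qquad 500\,I=\frac{10}{3}I_0,\qquad 500\,I=\frac{16}{3}I_0
\label{4e5}
\end{equation}
on the three blocks, respectively. Let $C$ multiply the blocks by $1$, $\sqrt{10/3}$ and $\sqrt{16/3}$. Then $C$ commutes with the GDT, and $I_0(C{\bf X})=500\,I({\bf X})$. Therefore Theorem~\ref{th3} gives the following.

\begin{theorem}\label{th4}
Write the genus three equations in the equivalent form $C{\bf T}=0$, with variables $C{\bf P}$. This does not change the GDT matrices. Then the covariance matrices which lie in the group ${\rm SO}(9,6)$ of $I_0$ form a group with identity component ${\rm Sp}(6,\R)/\Z_2$.
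\end{theorem}

This is the reduction expected in~\cite{HST}. The normalization cannot be omitted. The first two blocks together form the irreducible $14$-dimensional representation of Sp(6,$\R$), on which all invariant forms are proportional. By Eq.(\ref{4e5}) and the above list, the stabilizer of $I_0({\bf T})$ itself has only the GDT as its identity component.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general solution of the differential equations}

From now on, we work over $\C$ and fix $f$ without multiple roots. Let $\varphi$ be any holomorphic function on a connected open subset of $\C^g$, whose derivatives $\wwp_{ij}$ and $\wwp_{ijk\ell}$ satisfy Eq.(\ref{2e6}). In genus two, the problem of integrating the equations was studied by Baker~\cite{Baker3}. We put
\[
\tau(x_1,x_2,x_3)=(x_2-x_1)(x_3-x_1)(x_3-x_2)\,\wwp(x_1,x_2,x_3)\in\Lambda^3\U_{g+1}.
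\]

\subsection{Solutions with constant $\wwp_{ij}$}

If $\tau=0$ identically, then $\varphi$ is a quadratic polynomial, and Eq.(\ref{2e6}) reads $\Omega\wedge\Omega=0$. Thus $\Omega=p\wedge q$ with $p,q\in\U_{g+2}$, and the condition $H(x,x)=f(x)$ becomes
\begin{equation}
p\,\frac{\dd q}{\dd x}-q\,\frac{\dd p}{\dd x}=f.
\label{5e1}
\end{equation}
Conversely, every such pair gives a solution with
\begin{equation}
\wwp(x,z)=\frac{1}{2(x-z)^2}\left\{\wF(x,z)-\frac{p(x)q(z)-q(x)p(z)}{z-x}\right\}.
\label{5e2}
\end{equation}
Eq.(\ref{5e1}) says that $q/p$ is a rational function of degree $g+2$ whose critical points are the branch points of the curve.

The Wronski map $p\wedge q\mapsto f$, from the Grassmannian of planes in $\U_{g+2}$ to $\mathbb{P}(\U_{2g+2})$, is finite. Its degree is the Catalan number~\cite{Goldberg}
\begin{equation}
c_g=\frac{1}{g+2}\binom{2g+2}{g+1}=5,\ 14,\ 42,\dots\qquad(g=2,3,4,\dots).
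\label{5e3}
\end{equation}
Hence there are $c_g$ constant solutions $\wwp_{ij}$, counted with multiplicity. If $f$ is real with only real roots, they are real and distinct, by the theorem of Eremenko and Gabrielov~\cite{EG}.

\subsection{Solutions with non-constant $\wwp_{ij}$}

Suppose now that $\tau$ is not identically zero. Then $H$ is not constant on any open set. We abbreviate $H_{12}=H(x_1,x_2)$, $H_{3t}=H(x_3,t)$, $\tau_{12t}=\tau(x_1,x_2,t)$ and so on, and put $w_i=1/(t-x_i)$. Since $w_2-w_1=(x_2-x_1)w_1w_2$, Eq.(\ref{2e3}) and Eq.(\ref{2e6}) give
\begin{align}
D(t)H_{12}&=-2(w_2-w_1)\,\tau_{12t},
\label{5e4}\\
D(t)\tau_{123}&=-\frac12\cyc(w_2-w_1)H_{12}H_{3t},
\label{5e5}
\end{align}
where the sum is over the cyclic permutations of $1,2,3$. In Appendix B, we show that the integrability condition $[D(s),D(t)]\tau=0$ implies
\begin{equation}
H(x,\cdot)\wedge\tau=0\qquad\text{for all }x.
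\label{5e6}
\end{equation}
For the $\sigma$ function with $g=2,3$, this relation appears in~\cite{Athorne}. Here we need it for an arbitrary solution.

A non-zero three-vector is annihilated by at most three independent vectors. Hence the coefficient matrix of $H$ has rank at most three where $\tau\ne0$. If its rank is at most two, then $2H=p(x)q(z)+q(x)p(z)$ with $pq=f$, which leaves only finitely many $H$. Thus there is a ball on which $\tau\ne0$ and $H$ has rank three. On a smaller ball we can write, holomorphically in $u$,
\[
H(x,z)={\bf q}(x)\cdot{\bf q}(z),\qquad {\bf q}=(q_1,q_2,q_3),\qquad q_k\in\U_{g+1}.
\]
By Eq.(\ref{5e6}), $\tau=\nu\,\delta$, where $\delta=q_1\wedge q_2\wedge q_3$ and $\nu(u)$ is a non-vanishing function.

To find $\nu$, we note that $\delta_{123}^2=\det(H_{ij})_{i,j=1}^3$. We consider the variation
\[
{\bf q}(x_i)\ \to\ {\bf q}(x_i)+2\epsilon\nu\,w_i\,{\bf q}(t)\times{\bf q}(x_i),\qquad(i=1,2,3),
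\]
which is modelled on the Lax form of Mumford's flows~\cite{Mumford}. To first order, it fixes $H_{ii}=f(x_i)$ and changes $H_{12}$ by $\epsilon$ times the right-hand side of Eq.(\ref{5e4}). It therefore changes $\delta_{123}^2$ in the same way as $D(t)$ does. Using the formula for the scalar product of two vector products, we obtain
\begin{align*}
D(t)\delta_{123}&=2\nu\cyc w_1(H_{2t}H_{13}-H_{3t}H_{12})\\
&=2\nu\cyc(w_2-w_1)H_{12}H_{3t}=-4\nu\,D(t)\tau_{123}.
\end{align*}
Differentiating $\tau=\nu\delta$, we arrive at
\begin{equation}
(1+4\nu^2)\,D(t)\tau=\frac{D(t)\nu}{\nu}\,\tau .
\label{5e7}
\end{equation}

Suppose that $1+4\nu^2\ne0$ on some open set. There, Eq.(\ref{5e7}) gives
\[
\wwp(x_1,x_2,x_3,t)=\mu(t)\,\wwp(x_1,x_2,x_3),\qquad\mu\in\U_{g-1}.
\]
At a point where $\mu\ne0$, the symmetry of the left-hand side makes $\wwp(x_1,x_2,x_3)$ proportional to $\mu(x_1)\mu(x_2)\mu(x_3)$. Then $\tau$ is proportional to $\mu\wedge x\mu\wedge x^2\mu$, so that $q_k\in\mu\,\U_2$ and $f={\bf q}\cdot{\bf q}\in\mu^2\U_4$. Since $g-1\ge1$, the binary form $f$ has a multiple root, which is excluded. Hence $\mu=0$ throughout the open set, and $\Pi=0$. Then $\Omega$ takes its values among the finitely many solutions of Eq.(\ref{5e1}). Thus $H$ is constant, which is again excluded.

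Therefore $\nu^2=-1/4$, and by analytic continuation
\begin{equation}
\tau_{123}\,\tau_{456}=-\frac14\det\big(H(x_i,x_j)\big)_{i=1,2,3;\ j=4,5,6}.
\label{5e8}
\end{equation}
This is the quadratic relation which is known, in bordered determinant form, for the $\sigma$ function~\cite{Baker3,BEL,Athorne}. We have derived it for every non-quadratic solution, including $-\log\sigma$.

It remains to identify $\varphi$. We take $a_{2g+2}=0$ and fix a point $u^0$ of the ball. The coefficient of $x^{g+1}$ in ${\bf q}$ is a null vector, and its scalar product with the coefficient of $x^g$ is $\lambda_{2g+1}/2\ne0$. We choose linear coordinates $(U,V,W)$ on $\C^3$ in which the quadratic form is $V^2+UW$, these two vectors span the plane $V=0$, and the first is $(0,0,\lambda_{2g+1})$. Then ${\bf q}(x)$ becomes a triple as in ii) of section 2.

By Eq.(\ref{2e7}), there is a point $v\in\C^g$ with $\sigma(v)\ne0$ at which $-\log\sigma$ has the same $H$ as $\varphi$ has at $u^0$. By Eq.(\ref{5e8}), their $\tau$ agree up to sign. Replacing $v$ by $-v$ if necessary, they agree. Eq.(\ref{2e6}) determines all higher derivatives from the second and third ones, so that $\varphi(u)+\log\sigma(u-u^0+v)$ is affine. Thus we have the complete list of solutions.

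\begin{theorem}\label{th5}
Let $g\ge2$, and let $f$ have no multiple root. The holomorphic solutions of Eq.(\ref{2e6}) on a connected open set are exactly
\begin{itemize}
\item[a)] $\varphi=-\log\sigma(u+v)+\ell(u)$, with $v$ constant and $\ell$ affine,
\item[b)] the quadratic polynomials whose second derivatives are given by Eq.(\ref{5e1}) and Eq.(\ref{5e2}).
\end{itemize}
Modulo affine functions, there are $c_g$ solutions of type b), counted with multiplicity.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The contact transformations of the solutions}

A general covariance mixes the constants $a_n$ with the functions $\wwp_{ij}$. We now ask which transformations act on the solutions themselves. We allow all contact transformations, that is, all local biholomorphic maps of $\omega=(u,\varphi,p)\in\C^{2g+1}$ which preserve $\dd\varphi-\sum p_i\dd u_i$ up to a factor. These include an action of Sp($2g$) on $(u,p)$, and in particular the Legendre transformation.

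Given $\omega$ and $v$ with $\sigma(v)\neq0$, there is a unique solution germ $\varphi_{\omega,v}$ of type a) whose 1-jet is $\omega$ and whose higher derivatives are those of $-\log\sigma$ at $v$. Let $\Psi$ be a contact transformation with connected domain. Suppose that it carries $\varphi_{\omega,v}$ to a solution for a second curve $y^2=f'(x)$ of genus $g$, for all $(\omega,v)$ in a non-empty open set. We mark the objects of the second curve by primes. By analytic continuation, we may shrink this open set freely.

First, we fix $\omega$. Then $\Psi$ acts birationally on the space of second and third derivatives, and the new second derivatives depend only on the old second derivatives. By iii) of section 2, $v\mapsto(\wwp_{ij}(v),\wwp_{ijk}(v))$ maps $J$ birationally onto a $g$-dimensional subvariety of this space. By Theorem~\ref{th5}, the second and third derivatives of any solution for $f'$ lie in the corresponding subvariety for $J'$, or in a finite set. Hence $\Psi$ induces a birational map from $J$ to $J'$. Such a map is an affine isomorphism,
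\[
v'=\Gamma_\omega v+\eta_\omega .
\]
For generic $v$, the point $v'$ is holomorphic in $(\omega,v)$. The matrix $\Gamma_\omega$ maps one period lattice onto the other, so it has only countably many possible values and is a constant $\Gamma$. Moreover, $\wwp'_{ij}(\Gamma v+\eta_\omega)$ is a function of the $\wwp_{k\ell}(v)$, and is therefore even in $v$. Thus translation by $2\eta_\omega$ preserves all the $\wwp'_{ij}$, and hence $\Theta'$. So $2\eta_\omega$ is a period, and $\eta_\omega$ is a constant $\eta$.

Second, along one solution both $v-u$ and $v'-u'$ are constant, and so is $u'-\Gamma u$. As a function of $\omega$, it is therefore annihilated by the vectors
\[
\frac{\partial}{\partial u_i}+p_i\frac{\partial}{\partial\varphi}+\sum_j\wwp_{ij}(v)\frac{\partial}{\partial p_j}
\]
for all $i$ and all $v$ in an open set. These vectors span the contact hyperplane. Otherwise, some non-zero directional derivative of $\log\sigma$ would be affine, and the ample divisor $\Theta$ would be invariant under translations along a line. The contact distribution and its commutators span the whole tangent space, so that $u'=\Gamma u+\text{const}$. The contact condition then gives $\varphi'=\Phi(u,\varphi)$, independent of $p$.

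Third, we differentiate $\varphi'=\Phi(u,\varphi)$ twice along a solution, and obtain
\begin{equation}
\sum_{k,\ell}\Gamma_{ki}\Gamma_{\ell j}\,\wwp'_{k\ell}(\Gamma v+\eta)=\frac{\partial\Phi}{\partial\varphi}\,\wwp_{ij}(v)+b_{ij}(\omega),
\label{6e1}
\end{equation}
where $b_{ij}$ does not depend on $v$. For fixed $\omega$, this is an identity of meromorphic functions of $v$. Both theta divisors are reduced. Comparing the poles, we find that $\partial\Phi/\partial\varphi=1$ and that $v\mapsto\Gamma v+\eta$ maps $\Theta$ onto $\Theta'$. Thus $\Phi=\varphi+\ell(u)$ for some function $\ell$, with $b_{ij}=\partial_i\partial_j\ell$.

For hyperelliptic curves, Torelli's theorem states that every isomorphism of the polarized Jacobians comes from an isomorphism of the curves~\cite{Milne}. The latter is a complex GDT combined with a scaling $y'=\kappa y$. Both preserve $B$, and hence $\sigma$ up to a translation and the exponential of an affine function. This translation agrees with $\eta$ modulo periods, since both match the theta divisors. Therefore $b_{ij}=0$ in Eq.(\ref{6e1}), and $\ell$ is affine. Conversely, all these transformations map solutions to solutions, by section 3. We obtain the following.

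\begin{theorem}\label{th6}
Let $g\ge2$. A contact transformation carries an open family of non-quadratic solutions for $f$ to solutions for $f'$ if and only if it is
\[
u'=\Gamma u+\text{const.},\qquad \varphi'=\varphi+\ell(u),
\]
where $\ell$ is affine, and $\Gamma$ is induced by a GDT and a scaling of $y$ which take $f$ to $f'$.
\end{theorem}

In particular, the equations of two curves are contact equivalent only if the curves are isomorphic. For a fixed curve, the automorphism group is finite. Hence the infinitesimal contact symmetries form the $(2g+1)$-dimensional Heisenberg algebra of translations and affine functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Discussions}

We have determined the Lie group structure of the fourth order equations of hyperelliptic $\wp$ functions for every genus $g\ge2$. The full covariance group acts as GL($g+3,\R$)/$\Z_2$, and the quadratic invariant reduces it to a symplectic or an orthogonal group in $g+3$ dimensions.

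In genus three, the reduced group is Sp(6,$\R$)/$\Z_2$, as expected in~\cite{HST}, provided that the three blocks of equations are normalized as in Theorem~\ref{th4}. The pattern Sp($2g,\R$) does not continue. It holds in genus two because SO(3,2) is locally isomorphic to Sp(4,$\R$), and in genus three because $g+3=2g$.

The two kinds of solutions in Theorem~\ref{th5} are related to this group in different ways. The constant solutions $\wwp_{ij}$, taken for all $f$ together, form the cone $\Omega\wedge\Omega=0$, and the maps $L$ of Theorem~\ref{th1} are exactly the linear maps which preserve it. For the solutions given by the $\sigma$ function, Theorem~\ref{th6} shows that only the GDT and the scaling are realized by changes of variables. Thus SO(3,2), Sp(6,$\R$) and their successors are covariance groups of the equations, and are not groups of contact transformations of $\log\sigma$.

Theorems~\ref{th5} and~\ref{th6} assume that $f$ has no multiple root. We have not classified the solutions for singular curves, where the case $1+4\nu^2\ne0$ of Eq.(\ref{5e7}) has to be examined again.

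%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{appendices}

\section{Genus three: the quadratic invariants}

As in~\cite{HST}, let $X_1,\dots,X_{15}$ be the $\wwp_{ijk\ell}$ with the indices
\begin{gather*}
3333,\ 3332,\ 3331,\ 3322,\ 3321,\ 3311,\ 3222,\ 3221,\\
3211,\ 3111,\ 2222,\ 2221,\ 2211,\ 2111,\ 1111,
\end{gather*}
in this order. Expanding $\wwp(x_1,\dots,x_4)$ in Schur polynomials, we find $\Pi=\sum\Pi_Se_S$ with
\begin{alignat*}{3}
\Pi_{0123}&=X_{15},&\quad \Pi_{0124}&=X_{14},&\quad \Pi_{0125}&=X_{10},\\
\Pi_{0134}&=X_{13}-X_{10},& \Pi_{0135}&=X_9,& \Pi_{0234}&=X_{12}-2X_9,\\
\Pi_{0145}&=X_6,& \Pi_{0235}&=X_8-X_6,& \Pi_{1234}&=X_{11}-3X_8+X_6,\\
\Pi_{1245}&=X_4-X_3,& \Pi_{0245}&=X_5,& \Pi_{1235}&=X_7-2X_5,\\
\Pi_{2345}&=X_1,& \Pi_{1345}&=X_2,& \Pi_{0345}&=X_3.
\end{alignat*}
Then Eq.(\ref{4e3}) gives
\begin{align*}
500\,I={}&2X_1X_{15}-4X_2X_{14}+20X_3X_{10}+4(X_4-X_3)(X_{13}-X_{10})\\
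&-20X_5X_9-2(X_7-2X_5)(X_{12}-2X_9)\\
&+20X_6^2+5(X_8-X_6)^2+\tfrac15(X_{11}-3X_8+X_6)^2,
\end{align*}
while the form of~\cite{HST} is
\begin{align*}
I_0={}&2X_1X_{15}-4X_2X_{14}+8X_3X_{10}+3X_4X_{13}-12X_5X_9\\
&-X_7X_{12}+6X_6^2+3X_8^2+\tfrac1{16}X_{11}^2 .
\end{align*}
By Schur's lemma, the three blocks are orthogonal for both forms, and the forms are proportional on each block. It is enough to evaluate them on one vector of each block.
\begin{center}
\begin{tabular}{c|l|cc}
block & non-zero components & $500\,I$ & $I_0$\\ \hline
9 & $X_1=X_{15}=1$ & 2 & 2\\
5 & $X_3=X_{10}=3,\ X_4=X_{13}=-2$ & 280 & 84\\
1 & $X_6=1,\ X_8=-1,\ X_{11}=6$ & 60 & 45/4
\end{tabular}
\end{center}
The first two vectors are sums of a highest and a lowest weight vector, and the third is invariant. This is read off from the infinitesimal GDT in Eq.(4.48) of~\cite{HST} and the exchange of the indices $1\leftrightarrow3$. The table gives Eq.(\ref{4e5}).

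\section{Genus $g$: the integrability condition}

We prove Eq.(\ref{5e6}). We put $x_{ij}=x_j-x_i$, $m_i=(t-x_i)(s-x_i)$, and
\[
\gamma_1=x_{23}^2m_1,\qquad \gamma_2=x_{31}^2m_2,\qquad \gamma_3=x_{12}^2m_3 .
\]
We apply $D(s)$ to Eq.(\ref{5e5}) and use Eq.(\ref{5e4}), which gives
\begin{align}
&m_1m_2m_3\,D(s)D(t)\tau_{123}\nonumber\\
&\qquad=\cyc\left\{\gamma_3H_{3t}\tau_{12s}+\frac{x_{12}(s-x_1)(s-x_2)(t-x_3)^2}{s-t}\,H_{12}\tau_{3ts}\right\}.
\label{Be1}
\end{align}
We also have the identity
\[
\frac{x_{12}\{(s-x_1)(s-x_2)(t-x_3)^2-(t-x_1)(t-x_2)(s-x_3)^2\}}{s-t}=\gamma_1-\gamma_2 .
\]
Indeed, both sides are translation invariant, and at $x_3=0$ both are equal to $x_{12}\{st(x_1+x_2)-(s+t)x_1x_2\}$. Subtracting from Eq.(\ref{Be1}) the same equation with $s$ and $t$ exchanged, we obtain
\begin{equation}
\cyc\gamma_3\,\{H_{31}\tau_{2ts}-H_{32}\tau_{1ts}+H_{3t}\tau_{12s}-H_{3s}\tau_{12t}\}=0 .
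\label{Be2}
\end{equation}
The expression in braces is $K(x_3;x_1,x_2,t,s)$, where $K(x;\cdot)=H(x,\cdot)\wedge\tau$.

Now take five distinct points $x_1,\dots,x_5$, with $x_4=t$ and $x_5=s$. For a permutation $\pi$ with $\pi(1)=i$, put
\[
K_i={\rm sgn}(\pi)\,K(x_{\pi(1)};x_{\pi(2)},\dots,x_{\pi(5)}),\qquad r_i=\prod_{j\ne i}(x_i-x_j).
\]
Since $K$ is alternating in its last four arguments, $K_i$ depends only on $i$. For $i=1,2,3$, we have $\gamma_i=(x_{12}x_{13}x_{23})^2m_i^3/r_i^2$. Hence Eq.(\ref{Be2}) is the case $(j,k)=(4,5)$ of
\[
\sum_{i=1}^5\frac{K_i}{r_i^2}\,(x_i-x_j)^3(x_i-x_k)^3=0 .
\]
By relabelling the points, this holds for all $j\ne k$. For fixed $j$, the polynomial $\sum_iK_ir_i^{-2}(x_i-x_j)^3(x_i-z)^3$ has degree at most three in $z$ and has four roots, so that it is zero. The four cubes $(x_i-z)^3$ with $i\ne j$ are linearly independent. Therefore $K_i=0$ for $i\ne j$. Since $j$ and the five points are arbitrary, $K=0$, which is Eq.(\ref{5e6}).

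\end{appendices}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
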